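\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\km}{{\mathfrak m}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Triple Points and Zariski Decomposition]{Triple-Point Defective Surfaces\\ via Zariski Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $L$ be very ample on a smooth surface $S$, with $L-K$ ample and
  base-point-free and $(L-K)^2>16$. Chiantini and Markwig proved that
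  if $|L-3p|$ is larger than expected for a general point $p$, then $S$
  is ruled by lines and the line through $p$ splits off twice. We give
  a short proof, which finds this line in the negative part of a
  Zariski decomposition on the blow-up of $S$ at $p$. It shows that the
  freeness of $L-K$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix a smooth complex projective surface $S$ with canonical divisor
$K$, embedded by a \emph{very ample} divisor $L$, and we assume that
$N=L-K$ is \emph{ample}.

The interpolation problem asks whether general points with assigned
multiplicities impose independent conditions on $|L|$. For double
points the exceptions were found by Terracini \cite{Ter22}; for higher
multiplicities we refer to the survey \cite{Cil01}. A triple point
should impose six conditions, and this can fail already for a single
general point.

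\begin{example}[see {\cite[Example 1]{CM09}}]
  Let $S=\pp^1\times\pp^1$ and let $L$ have type $(1,b)$ with $b\geq2$,
  so that $\dim|L|=2b+1$ and $N^2=6(b+2)$. If $\ell_p$ is the line on
  $S$ through $p$, then
  \[
    |L-3p|=2\ell_p+|L-2\ell_p-p|
  \]
  has dimension $2b-4=\dim|L|-5$.
\end{example}

\begin{definition}
  Following \cite{CM09}, we call $(S,L)$ \emph{triple-point defective}
  if a general point $p\in S$ satisfies
  \[
    \dim|L-3p|>\max\{-1,\dim|L|-6\}.
  \]
\end{definition}

Chiantini and Markwig showed that such a surface is ruled when
$N^2>16$, first for $N$ very ample \cite{CM07,CM08}, and then, as the
main theorem of \cite{CM09}, for $N$ ample and base-point-free. They
note that their argument seems to require freeness. The purpose of this
note is to give a simpler proof, which also removes that hypothesis.

\begin{theorem}\label{thm:main}
  Suppose that $L$ is very ample, that $L-K$ is ample with
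  $(L-K)^2>16$, and that $(S,L)$ is triple-point defective.

  Then there is a morphism from $S$ onto a smooth curve whose fibres
  are lines in the embedding given by $L$. For every $p\in S$, every
  member of $|L-3p|$ contains the fibre through $p$ at least twice.
\end{theorem}

The proof in \cite{CM09} follows Reider's method as developed in
\cite{BFS89}. It classifies the complete intersections inside the
equimultiplicity scheme of a triple point, attaches a rank two bundle
to each, and obtains a divisor from Bogomolov instability. A fixed part
of this divisor is excluded in twelve cases, and the schemes of length
three and four are then treated separately. We keep the overall plan of
turning a non-vanishing $h^1$ into a moving divisor, as well as the idea
of concluding with flexes, but we need none of the steps just listed.

Instead we blow up $p$, with exceptional curve $E$, and consider the
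Zariski decomposition of the pull-back of $N$ minus $4E$. The
non-vanishing $h^1$ is carried by the negative part, and we take a
\emph{minimal} subdivisor which still carries it. Minimality gives a
non-zero section of a certain line bundle on \emph{each component}.
Hence the image of the divisor in $S$ is nef from the outset, which
replaces the study of fixed parts. The Hodge index theorem and
connectedness leave just one component. The section on it says that $p$
is a flex, so this component is a line.

The tools are known. The use of Zariski decomposition and vanishing in
place of vector bundles is due to Sakai \cite{Sak90}, and
Lemma~\ref{lem:B} is a variant of his construction; see also Enokizono
\cite{Eno20} for its numerical content. Jets of adjoint bundles are
studied on the same blow-up by Lazarsfeld \cite{Laz97} and Langer
\cite{Lan98}, and the latter obtains a Reider-type divisor at an
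arbitrary point. Lemma~\ref{lem:general}\,(b) is a special case of Xu's
refinement \cite[Lemma 1]{Xu95} of an estimate of Ein and Lazarsfeld
\cite{EL93} (see also \cite{KSS08}). We include proofs of both lemmas.

As in \cite{CM09}, one obtains a case of Segre's conjecture on linear
systems in the plane, now without a freeness assumption.

\begin{corollary}
  Let $S$ be a blow-up of $\pp^2$ and let $(S,L)$ be as in
  Theorem~\ref{thm:main}. For general $p$, all plane curves
  corresponding to members of $|L-3p|$ are non-reduced.
\end{corollary}
\begin{proof}
  The fibre through a general point is not contracted in $\pp^2$.
\end{proof}

Section~\ref{sec:general} collects what we need about curves through a
very general point. In Section~\ref{sec:minimal} we construct the
minimal divisor, and in Section~\ref{sec:one} we show that it has only
one component. Section~\ref{sec:line} completes the proof.

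\section{Curves Through a Very General Point}\label{sec:general}

A \emph{very general} point is one outside a suitable countable union of
proper closed subsets of $S$. We call a smooth point $x$ of an integral
curve $\Gamma\subset S$ a \emph{flex} if no hyperplane meets $\Gamma$ at
$x$ with multiplicity exactly two. In characteristic zero, an integral
curve other than a line has only finitely many flexes.

\begin{lemma}\label{lem:general}
  Let $p\in S$ be very general, and let $\Gamma$ be any integral curve
  through $p$.
  \begin{enumerate}
  \item[(a)] $\ko_\Gamma(\Gamma)$ has a non-zero section. Thus
    $\Gamma^2\geq0$, and $\ko_\Gamma(\Gamma)$ is trivial if
    $\Gamma^2=0$.
  \item[(b)] If $\Gamma^2\leq2$, then $\Gamma$ is smooth at $p$.
  \item[(c)] If $\Gamma^2=0$ and $p$ is a flex of $\Gamma$, then
    $\Gamma$ is a line.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The integral curves on $S$ are parametrised by countably many
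  irreducible locally closed subvarieties $T$ of the Hilbert scheme.
  The numbers $\Gamma^2$ and $L\cdot\Gamma$ are constant on $T$, and the
  tangent space of $T$ at $\Gamma$ embeds in $H^0(\ko_\Gamma(\Gamma))$.
  It suffices to show for each $T$ that the points $p$ at which some
  member of $T$ violates the claim are not dense in $S$.

  (a) If $H^0(\ko_\Gamma(\Gamma))=0$, then $\Gamma$ is the only member
  of $T$.

  (b) Suppose that the singular points of the members of $T$ are dense
  in $S$. Then $\{(\Gamma,x)\in T\times S\mid x\in\Sing\Gamma\}$ has a
  component $\Sigma$ of dimension at least two. The projection
  $\Sigma\to T$ has finite fibres, so it is an immersion at a general
  point $(\Gamma,x)$. The tangent space of $\Sigma$ there is thus a
  subspace $V\subseteq H^0(\ko_\Gamma(\Gamma))$ with $\dim V\geq2$.

  For $t\in\Sigma$ near this point, let $g(t,z)=0$ be a local equation
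  of the curve and $x(t)$ its marked singular point. The sections in $V$
  are given by the derivatives of $g$ in the $t$-directions.
  Differentiating $g(t,x(t))=0$ and using $d_zg(t,x(t))=0$, we see that
  they all vanish at $x$. Some non-zero section in $V$ vanishes at a
  second point as well, so $\Gamma^2\geq\mult_x\Gamma+1\geq3$.

  (c) If $\Gamma^2=0$, then $\dim T\leq h^0(\ko_\Gamma(\Gamma))\leq1$.
  Unless the members of $T$ are lines, the pairs consisting of a member
  and one of its flexes therefore form a constructible set of dimension
  at most one.
\end{proof}

\section{The Minimal Divisor}\label{sec:minimal}

\begin{center}
  \fbox{\parbox{11cm}{\centering\smallskip
    \emph{In this section and the next, $N^2>16$, and $p$ is a very
      general point with $H^1\big(S,\km_p^3(L)\big)\neq0$.}\smallskip}}
\end{center}
\medskip

Here $\km_p$ is the ideal sheaf of $p$. Let $f:X\to S$ be the blow-up at
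$p$, with exceptional curve $E$, and put
\[
  M=f^*N-4E.
\]
Then $K_X+M=f^*L-3E$, so our assumption reads
\begin{equation}\label{eq:h1}
  H^1(X,K_X+M)\neq0.
\end{equation}
Since $M^2=N^2-16>0$ and $M\cdot f^*N>0$, the divisor $M$ is big by
Riemann--Roch. We use two standard theorems on smooth projective
surfaces.
\begin{itemize}
\item \emph{Zariski decomposition} \cite[Theorem 2.3.19]{Laz04}. A big
  divisor $M$ is a sum $P+F$ of $\Q$-divisors, where $P$ is nef,
  $F\geq0$, $P\cdot F=0$, and the components of $F$ have a negative
  definite intersection matrix.
\item \emph{Kawamata--Viehweg vanishing.} If $P$ is a nef $\Q$-divisor
  with $P^2>0$, then $H^1(X,K_X+\lceil P\rceil)=0$. On a surface no
  normal crossing hypothesis is required (see \cite[(1.2.1)]{Mas99}).
\end{itemize}

\begin{lemma}\label{lem:B}
  There is an effective divisor $B\neq0$ on $X$, with connected and
  negative definite support, such that
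  \begin{equation}\label{eq:section}
    H^0\big(G,\ko_G(B-M)\big)\neq0
  \end{equation}
  for every irreducible curve $G\leq B$. In particular,
  $(B-M)\cdot G\geq0$.
\end{lemma}
\begin{proof}
  In the Zariski decomposition $M=P+F$ we have $P^2=M^2-F^2>0$ and
  $\lceil P\rceil=M-\lfloor F\rfloor$. By the vanishing theorem,
  $H^1(X,K_X+M)$ injects into $H^1(\ko_{\lfloor F\rfloor}(K_X+M))$. In
  view of \eqref{eq:h1} we may choose a minimal divisor $B$ with
  \[
    0<B\leq\lfloor F\rfloor
    \quad\text{and}\quad
    H^1\big(\ko_B(K_X+M)\big)\neq0.
  \]
  Its support is negative definite, and it is connected by minimality.
  For an irreducible curve $G\leq B$, adjunction gives the exact
  sequence
  \[
    0\to\omega_G(M-B)\to\ko_B(K_X+M)\to\ko_{B-G}(K_X+M)\to0.
  \]
  By minimality the last sheaf has no $H^1$. Hence
  $H^1(\omega_G(M-B))\neq0$, which is \eqref{eq:section} by Serre
  duality on $G$.
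\end{proof}

\section{$D=m\Gamma$.}\label{sec:one}

Let $D=f_*B\geq0$, and define the integer $m$ by $B=f^*D-mE$. Then
\begin{equation}\label{eq:BM}
  B-M=f^*(D-N)+(4-m)E.
\end{equation}
We first bound $m$ and $D^2$.

\begin{lemma}\label{lem:numbers}
  The divisor $D$ is nef, $B$ is its strict transform, and
  $m=\mult_pD\in\{1,2,3\}$. If $D^2>0$, then $m=2$ and $D^2\leq2$.
\end{lemma}
\begin{proof}
  A component $\Gamma$ of $D$ through $p$ has $\Gamma^2\geq0$ by
  Lemma~\ref{lem:general}\,(a), and so $D\cdot\Gamma\geq\Gamma^2\geq0$.
  For a component $C$ not through $p$, Lemma~\ref{lem:B} with $G=f^*C$
  gives
  \begin{equation}\label{eq:away}
    D\cdot C\geq N\cdot C>0.
  \end{equation}
  Thus $D$ is nef.

  By Lemma~\ref{lem:B} we also have $(B-M)\cdot B\geq0$ and
  $B^2=D^2-m^2<0$, that is,
  \begin{equation}\label{eq:ND}
    N\cdot D\leq D^2+m(4-m)<4m.
  \end{equation}
  So $m>0$, and then $D\neq0$ because $B$ is effective. Put
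  $s=\sqrt{D^2}$, so that $0\leq s<m$. We have $N\cdot D>0$, and
  $(N\cdot D)^2\geq17D^2$ by the Hodge index theorem. Hence
  $N\cdot D>4s$, and \eqref{eq:ND} yields
  \[
    0<s^2+m(4-m)-4s=(m-s)(4-m-s).
  \]
  Therefore $s<\min\{m,4-m\}$. This shows that $m\leq3$, and that
  $D^2>0$ forces $m=2$ and $D^2\leq3$. The value $D^2=3$ is impossible,
  as it would give $51\leq(N\cdot D)^2\leq49$.

  Finally, $(B-M)\cdot E=m-4<0$, so $E$ is not a component of $B$. Thus
  $B$ is the strict transform of $D$ and $m=\mult_pD$.
\end{proof}

\begin{proposition}\label{prop:one}
  We have $D=m\Gamma$ for an integral curve $\Gamma$ through $p$, which
  is smooth at $p$ and satisfies $\Gamma^2=0$.
\end{proposition}
\begin{proof}
  Let $\Gamma$ be a component of $D$ through $p$. Since $D$ is nef,
  \[
    0\leq\Gamma^2\leq D\cdot\Gamma\leq D^2\leq2,
  \]
  so $\Gamma$ is smooth at $p$ by Lemma~\ref{lem:general}\,(b). Its
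  strict transform lies in $B$ and thus has self-intersection
  $\Gamma^2-1<0$. Hence $\Gamma^2=0$. We can therefore write
  \[
    D=\Gamma_1+\dots+\Gamma_m+R,
  \]
  where the $\Gamma_i$ are such curves, not necessarily distinct, and
  $R\geq0$ does not pass through $p$.

  If $D\cdot\Gamma_i=0$ for some $i$, then $\Gamma_i$ meets no other
  component of $D$. As $D$ is connected, $D=m\Gamma_i$ and we are done.

  Otherwise \eqref{eq:away} gives $D^2\geq m+N\cdot R>0$. By
  Lemma~\ref{lem:numbers} we get $m=2$, $R=0$ and $D^2=2$, so
  $\Gamma_1\cdot\Gamma_2=1$. Then $\Gamma_1$ and $\Gamma_2$ are distinct
  and meet only at $p$, transversally. Their strict transforms are
  disjoint, contradicting the connectedness of $B$.
\end{proof}

\section{The Curve $\Gamma$ is a Line}\label{sec:line}

So far we have used only the degree of the line bundle in
\eqref{eq:section}. Its section gives the following cohomological form
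of our result.

\begin{theorem}\label{thm:scroll}
  Let $L$ be very ample and $L-K$ ample, with $(L-K)^2>16$. If
  $H^1\big(S,\km_p^3(L)\big)\neq0$ for general $p\in S$, then there is a
  morphism from $S$ onto a smooth curve whose fibres are lines. For
  every $q\in S$, every member of $|L-3q|$ contains the fibre through
  $q$ at least twice.
\end{theorem}
\begin{proof}
  Choose $p$ very general, and let $\Gamma$ be as in
  Proposition~\ref{prop:one}. Its strict transform $G$ is isomorphic to
  $\Gamma$, and $E$ cuts out the point $p$ on it. By
  Lemma~\ref{lem:general}\,(a) the bundle $\ko_\Gamma(\Gamma)$ is
  trivial. Hence $\omega_\Gamma\cong\ko_\Gamma(K)$, and by
  \eqref{eq:BM}
  \[
    \ko_G(B-M)\cong\ko_\Gamma\big((4-m)p-N\big)\subseteq\ko_\Gamma(3p-N).
  \]
  Serre duality, \eqref{eq:section} and the ampleness of $N$ now give
  \begin{align*}
    h^1\big(\ko_\Gamma(L-3p)\big)&=h^0\big(\ko_\Gamma(3p-N)\big)>0,\\
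    h^1\big(\ko_\Gamma(L)\big)&=h^0\big(\ko_\Gamma(-N)\big)=0.
  \end{align*}
  So the divisor $3p$ on $\Gamma$ imposes at most two conditions on
  $H^0(\ko_\Gamma(L))$. As $L$ is very ample, there are sections
  vanishing at $p$ to order zero and to order one. Consequently none
  vanishes to order exactly two. Thus $p$ is a flex, and $\Gamma$ is a
  line by Lemma~\ref{lem:general}\,(c).

  A smooth rational curve of self-intersection zero on $S$ is a fibre
  of a morphism from $S$ onto a smooth curve
  \cite[Proposition V.4.3]{BHPV04}. Every fibre $\ell$ of this morphism
  has $L\cdot\ell=L\cdot\Gamma=1$ and is therefore a line.

  Let $\ell$ be the fibre through $q$ and let $C\in|L-3q|$. Since
  $C\cdot\ell=1<\mult_qC$, the divisor $C-\ell$ is effective. Since
  $(C-\ell)\cdot\ell=1<\mult_q(C-\ell)$, so is $C-2\ell$.
\end{proof}

\begin{remark}
  The bound in Theorem~\ref{thm:scroll} is sharp. A quartic del Pezzo
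  surface with $L=-K$ has $(L-K)^2=16$ and contains only finitely many
  lines, while $h^0(L)=5$ forces $H^1\big(S,\km_p^3(L)\big)\neq0$ for
  all $p$.
\end{remark}

If $(S,L)$ is triple-point defective and $p$ is general, then the
evaluation map $H^0(S,L)\to\ko_S(L)\otimes\ko_S/\km_p^3$ has rank less
than six, so $H^1\big(S,\km_p^3(L)\big)\neq0$. Theorem~\ref{thm:main}
therefore follows from Theorem~\ref{thm:scroll}.

\end{document}
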